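\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\e}{\epsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ZZ}{\mathsf{Z}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\Fl}{\mathsf{Fl}}
\newcommand{\bw}{\mathsf{w}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}

\title[Orthogonal instantons on $\C^4$]
{Orthogonal instantons on $\C^4$: The Seiberg-Witten curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute equivariant integrals over the moduli of four commuting
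symmetric matrices, the D-instanton integrals of an orientifold
7-plane. For the symplectic 2-torus of $\C^4$, every descendent
integral is evaluated as a sum of principal minors of an explicit
Cauchy matrix. We deduce that the descendents of the $SO(8)$ theory
generate, in all instanton numbers, the modulus of the Seiberg-Witten
curve with four flavors. The relation was conjectured by Bill\'o,
Gallot, Lerda, and Pesando as a microscopic form of Sen's description
of the orientifold by F-theory. The prepotential predicted by
heterotic/type I duality is also obtained.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Commuting symmetric matrices}
Let $V$ be a complex vector space of dimension $k$ with a nondegenerate
symmetric form. An {\em orthogonal instanton} of charge $k$ on $\C^4$
is a quadruple
$$B=(B_1,B_2,B_3,B_4)$$
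of commuting self-adjoint endomorphisms of $V$, taken up to the action
of $O(V)$. Equivalently, $V$ is a sheaf of length $k$ on $\C^4$ with a
symmetric self-duality. The Calabi-Yau torus
$$\T=\{t_1t_2t_3t_4=1\}\subset(\C^*)^4$$
scales the four matrices. We write $t_i=e^{\e_i}$, so $\sum_i\e_i=0$.

Let $\phi_1,\ldots,\phi_k$ be the Chern roots of $V$. A {\em descendent}
is a polynomial $\alpha$ in the power sums $\sum_i\phi_i^n$ for
$n\geq0$. Integrals
$$\int_k\alpha\ \in\Q(\e_1,\e_2,\e_3)$$
were introduced by contour integration in \cite{BFF,FMP}, following
\cite{MNS}. We define them in Section \ref{virt} by a virtual class.
Given masses $m_1,\ldots,m_4$, let
$$P(z)=\prod_{l=1}^4(z+m_l).$$
The descendent series of the $SO(8)$ theory are
$$\ZZ(\alpha)=\sum_{k\geq0}(16q)^k\int_k\alpha\,\prod_{i=1}^kP(\phi_i),
\qquad\langle\alpha\rangle=\frac{\ZZ(\alpha)}{\ZZ(1)}.$$
The descendents of most interest, the {\em chiral operators} $\cO_n$,
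are defined by
\begin{equation}\label{chiral}
\sum_{n\geq0}\cO_n\frac{z^n}{n!}=\sum_{l=1}^4(e^{zm_l}+e^{-zm_l})
+\prod_{j=1}^4(1-e^{z\e_j})\cdot\sum_{i=1}^ke^{z\phi_i}.
\end{equation}

\subsection{The Seiberg-Witten curve}\label{swc}
Let $q=e^{\pi i\tau_0}$, and let
$$Q=16q-128q^2+704q^3-\cdots$$
be the value of the modular lambda function at $\tau_0$. The
Seiberg-Witten curves \cite{SW} of the $SU(2)$ theory with four flavors
form the family of elliptic curves
$$w+\frac{QP(z)}{w}=(1+Q)z^2+Q(m_1+m_2+m_3+m_4)z-u.$$
For $Q$ small and $u$ large, the projection to the $z$-line has two
branch points near $\sqrt u$ and two near $-\sqrt u$. Let $\gamma$ be a
loop around the first pair, lifted to the sheet on which $w$ does not
tend to $0$ with $Q$. The period
$$a=\frac1{2\pi i}\oint_\gamma z\,\frac{dw}{w}$$
replaces $\sqrt u$ as a coordinate. Let $\tau(a)$ be the modulus of the
curve with $\gamma$ as the $A$-cycle. We choose the branch for which
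$\tau(a)=\tau_0$ when the masses vanish.

Sen \cite{Sen} argued that $\tau(a)$ is the exact axio-dilaton field
around an orientifold 7-plane with four D7-branes. The corrections in
$q$ should then be produced by D-instantons. Bill\'o, Gallot, Lerda,
and Pesando \cite{BGLP} found the precise statement, see also
\cite{BFGL}.

\begin{conj}\label{sen}
The modulus of the Seiberg-Witten curve is
\begin{equation}\label{senf}
2\pi i\,\tau(a)=2\pi i\,\tau_0-\sum_{n\geq1}\frac{1}{2n\,a^{2n}}\
\lim_{\e\to0}\,\langle\cO_{2n}\rangle .
\end{equation}
\end{conj}

Formula \eqref{senf} was checked in \cite{BGLP} for the first few
instanton numbers. Fucito, Morales, and Ricci Pacifici \cite{FMR} gave
a physical argument identifying the right side with the gauge coupling
on a probe D3-brane. We know of no earlier mathematical proof for
all $k$.

\subsection{The symplectic torus}
The 2-dimensional subtorus $T\subset\T$ defined by
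\begin{equation}\label{plane}
\e_3=-\e_1,\qquad\e_4=-\e_2
\end{equation}
preserves a holomorphic symplectic form on $\C^4$. By Lemma \ref{denom}
below, all the integrals $\int_k\alpha$ can be restricted to the plane
\eqref{plane}. Our theorems concern these restrictions, and the limit
in Conjecture \ref{sen} is taken within the plane. Let
$$\hbar=\e_1\e_2,\qquad\text{so}\quad\hbar^2=\e_1\e_2\e_3\e_4.$$

\begin{thm}\label{main}
For all $n$, the $T$-equivariant series $\langle\cO_n\rangle$ lies in
$$\Q[m_1,m_2,m_3,m_4,\e_1,\e_2][[q]].$$
The values at $\e_1=\e_2=0$ satisfy \eqref{senf}.
\end{thm}

We do not prove that the limit exists in directions transverse to
\eqref{plane}. If the unrestricted limit exists, its value is given by
Theorem \ref{main}.

The partition function can be written in closed form. For parities
$\mathsf p,\mathsf p'\in\{\mathsf e,\mathsf o\}$, let
$$L_{\mathsf{pp}'}=\sum_{r,s}\frac{q^{rs}}{s},$$
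where $r>0$ has parity $\mathsf p$ and $s>0$ has parity $\mathsf p'$.

\begin{thm}\label{het}
The $T$-equivariant partition function is given by
\begin{multline*}
\hbar^2\log\ZZ(1)=-8L_{\mathsf{oo}}\,m_1m_2m_3m_4
+2L_{\mathsf{oe}}\sum_lm_l^4-L_{\mathsf{eo}}\Big(\sum_lm_l^2\Big)^2\\
+(L_{\mathsf{eo}}-L_{\mathsf{oe}})
\Big((\e_1^2+\e_2^2)\sum_lm_l^2
-\frac{\e_1^4+\e_1^2\e_2^2+\e_2^4}{4}\Big).
\end{multline*}
\end{thm}

The first line is the prepotential predicted by duality with the
heterotic string \cite{LS}. It was computed from the instanton
integrals through $k=5$ in \cite{BFF}, see also \cite{FMP}.

\subsection{Rectangles}\label{rect}
Both results are derived from a formula for all descendent integrals.
For $i=(r,s)\in\Z_{>0}^2$, let
$$V_i=[r]_{t_1}[s]_{t_2},\qquad
[r]_t=\frac{t^{r/2}-t^{-r/2}}{t^{1/2}-t^{-1/2}}.$$
The weights of the character $V_i$ fill an $r\times s$ rectangle
centered at the origin. Define
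$$x_i=\frac{(r\e_1+s\e_2)^2}{4},\qquad y_i=\frac{(r\e_1-s\e_2)^2}{4},
\qquad\Pi_i=\prod_{j=1-r}^{r}\ \sideset{}{'}\prod_{l=1-s}^{s}(j\e_1+l\e_2),$$
where the factors $(j,l)=(0,0)$ and $(r,s)$ are omitted. Let
$$R_i=-\frac{(16q)^{rs}}{2\,\Pi_i}\prod_{\phi\in V_i}P(\phi).$$
For a finite set $A\subset\Z_{>0}^2$, let
$$V_A=\sum_{i\in A}V_i,\qquad
\bw_A=\det\left(\frac{R_i}{x_i-y_j}\right)_{i,j\in A},$$
and let $\alpha(V_A)$ be the value of $\alpha$ on the weights of $V_A$.

\begin{thm}\label{sol}
For every descendent $\alpha$, the $T$-equivariant series is
$$\ZZ(\alpha)=\sum_A\bw_A\,\alpha(V_A).$$
\end{thm}

In particular, $\ZZ(1)$ is a Fredholm determinant. Its kernel is the one
which appears in Zamolodchikov's recursion \cite{Zam} for Virasoro
conformal blocks.

\subsection{Plan of the paper}
The integrals are constructed in Section \ref{virt}. Theorem \ref{sol}
is proven in Section \ref{fixed} by deforming the $T$-fixed loci to
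representations of $\fsl_2\oplus\fsl_2$. Trading commuting matrices for
$\fsl_2$-triples is an idea from the mass deformation of Yang-Mills
quantum mechanics \cite{KS}. In Section \ref{onept}, the 1-point series
are expressed through the solution of Zamolodchikov's recursion.
Theorem \ref{main} is obtained in Section \ref{framed} by comparison
with the known theory of rank 2 framed sheaves on the plane. Theorem
\ref{het} is deduced in Section \ref{interp} from polynomiality and an
evaluation at special masses.

\section{The virtual class}\label{virt}

\subsection{Flags}
Let $G=O(V)$. We identify $S^2V$ and $\Lambda^2V$ with the self-adjoint
and skew endomorphisms of $V$. The space of all quadruples is
$$U=S^2V\otimes(t_1+t_2+t_3+t_4).$$
Quadruples can have infinite stabilizers, so we add a flag. Let $\Fl$
be the quotient of $G$ by a Borel subgroup of $SO(V)$, linearized by a
generic dominant weight. Let
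$$\cM_k=[(U\times\Fl)^{ss}/G].$$

Only finitely many subtori of a maximal torus of $G$ occur as connected
stabilizers of points of $U\times\Fl$. The Weyl conjugates of a generic
weight are nonzero on all those of positive dimension. Hence, every
semistable point is stable, and $\cM_k$ is a nonsingular
Deligne-Mumford stack, proper over the affine quotient $U/\!/G$.

\begin{lem}\label{proper}
Let $\C^*$ act on $U$ by scalars and on $\C^n$ with positive weights.
Let $\mathcal X\subset\cM_k\times\C^n$ be an invariant closed substack.
If the fiber of $\mathcal X$ over $0\in\C^n$ contains only commuting
nilpotent quadruples, then $\mathcal X$ is proper over $\C^n$.
\end{lem}

\begin{proof}
The image of $\mathcal X$ in $U/\!/G\times\C^n$ is a closed cone, over
which $\mathcal X$ is proper. The invariants of $G$ are generated by
traces of words in the $B_j$, see \cite{Pro}. These vanish on commuting
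nilpotent quadruples. The cone therefore meets the fiber over $0$ at
most in the vertex, and so is finite over $\C^n$.
\end{proof}

\subsection{Cosection}
The vector bundle
$$E=\Lambda^2V\otimes(t_1t_2+t_2t_3+t_3t_1)$$
on $\cM_k$ has a section and a cosection,
\begin{align*}
\nu&=\big([B_1,B_2],[B_2,B_3],[B_3,B_1]\big),\\
\sigma(X_1,X_2,X_3)&=\tr\big(X_1[B_3,B_4]+X_2[B_1,B_4]+X_3[B_2,B_4]\big).
\end{align*}
Both are $\T$-invariant, and $\sigma(\nu)=0$ by the Jacobi identity. So
$\sigma$ descends to the obstruction sheaf of the zero locus of $\nu$.
The common zero locus
$$\cZ_k\subset\cM_k$$
of $\nu$ and $\sigma$ is the locus of commuting quadruples. The
construction of Kiem and Li \cite{KL} gives a localized virtual class
$$[\cZ_k]^{vir}\in A_*^{\T}(\cZ_k,\Q)$$
whose image in $\cM_k$ is the Euler class $e(E)$. The class is a special
case of the square root Euler class of Oh and Thomas \cite{OT}, which
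was used for unitary instantons on $\C^4$ in \cite{KR}.

We compensate for the flag with the Euler class of its tangent bundle,
and define
\begin{equation}\label{defint}
\int_k\alpha=\frac{(-1)^{k(k+1)/2}}{\chi(\Fl)}
\int_{[\cZ_k]^{vir}}e(T_{\Fl})\,\alpha .
\end{equation}
The sign is a choice of orientation.

\subsection{Denominators}
The stack $\cZ_k$ is not proper, so \eqref{defint} is an equivariant
residue. We bound its denominator by pushing forward along power sums,
as in \cite[Lemma 1]{PP}.

\begin{lem}\label{denom}
The fixed loci of $\T$ and of $T$ on $\cZ_k$ are proper, and
$$(\e_1\e_2\e_3\e_4)^k\int_k\alpha\ \in\Q[\e_1,\e_2,\e_3].$$
The restriction of $\int_k\alpha$ to \eqref{plane} is the
$T$-equivariant residue.
\end{lem}

\begin{proof}
The functions $\tr B_j^n$ for $1\leq j\leq4$ and $1\leq n\leq k$ define
an equivariant map $\cZ_k\to\C^{4k}$. By Lemma \ref{proper} applied to
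the graph, the map is proper. The origin is the only $T$-fixed point of
the target. The push-forward of the integrand is a polynomial multiple
of $[\C^{4k}]$. For either torus, the residue is that polynomial divided
by $k!^4(\e_1\e_2\e_3\e_4)^k$.
\end{proof}

\subsection{Contour integrals}
The following comparison is not needed for the proofs. The integral of
$e(E)e(T_{\Fl})\alpha$ over $\cM_k$ is defined for four independent
weights $\e_j$. By abelianization and the Jeffrey-Kirwan formula
\cite{JK,Mar}, it is a constant multiple of the contour integral
$$\oint\frac{e(E)\,\prod_\beta\beta(\phi)}{e(U)}\ \alpha\ d\phi$$
of \cite{BFF,BGLP,FMP}, where $\beta$ runs over the roots of $SO(V)$.

If $k\leq5$, then $G$ has rank at most 2, so at least one $B_j$ vanishes
at any $\T$-fixed point of $\cM_k$. All traces of words then vanish, and
the $\T$-fixed locus of $\cM_k$ is proper. Hence \eqref{defint} is the
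contour integral at $\sum_j\e_j=0$, up to normalization. For larger $k$,
the specialization can pinch the contour, and we take \eqref{defint} as
the definition.

\section{$T$-fixed loci}\label{fixed}

\subsection{Overview}
We prove Theorem \ref{sol} here. The specialization \eqref{plane} is in
force for the rest of the paper. For a virtual character $X$ of a finite
cover of $T$, let $e(X)$ be the product of the nonzero weights of $X$
with their multiplicities, and let $\overline X$ be the dual character.

\subsection{Localization}
At a $T$-fixed point of $\cM_k$, the action of $T$ is undone by a unique
homomorphism $\rho$ from a finite cover of $T$ to $G$. The conjugacy
class of $\rho$ is determined by the character of $V$, which we also
denote by $V$. The fixed locus is the disjoint union of the stacks
$$\cM^\rho=[(U^\rho\times\Fl^\rho)^{ss}/G^\rho].$$
Here, $G^\rho$ is the centralizer of $\rho$, and $\Fl^\rho$ is the fixed
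locus of $\rho$ on $\Fl$. The derivative of $\rho$ gives commuting
semisimple elements $h_1,h_2\in\Lambda^2V$, normalized so that $U^\rho$
consists of the quadruples satisfying
\begin{gather*}
[h_1,B_1]=2B_1,\quad[h_1,B_3]=-2B_3,\quad[h_1,B_2]=[h_1,B_4]=0,\\
[h_2,B_2]=2B_2,\quad[h_2,B_4]=-2B_4,\quad[h_2,B_1]=[h_2,B_3]=0.
\end{gather*}

Let $\cZ^\rho=\cZ_k\cap\cM^\rho$, with the localized virtual class
defined by $\nu$ and $\sigma$ on the fixed part of $E$. Let
$c=t_1+t_1^{-1}$, and let
\begin{equation}\label{tang}
\NN=U-\Lambda^2V-E=(c+t_2+t_2^{-1})\,S^2V-(2+ct_2)\,\Lambda^2V.
\end{equation}
In the localization formula of \cite{CKL}, the moving part of $T_{\Fl}$
cancels. Thus
\begin{equation}\label{loc}
\int_{[\cZ_k]^{vir}}e(T_{\Fl})\,\alpha=\sum_\rho I_\rho,\qquad
I_\rho=\int_{[\cZ^\rho]^{vir}}
\frac{e(T_{\Fl^\rho})\,\alpha}{e(\NN^{mov})}.
\end{equation}
The dimension of the cycle $e(T_{\Fl^\rho})\cap[\cZ^\rho]^{vir}$ is the
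constant term $\delta$ of the character $\NN$. If $\delta<0$, then
$I_\rho=0$. If $\delta=0$, then $I_\rho$ is the degree of the cycle times
$\alpha(V)/e(\NN)$.

\subsection{Deformation}\label{deform}
The elements $h_1$ and $h_2$ are $G^\rho$-invariant. On $\cM^\rho$, we
may therefore deform $\nu$ and $\sigma$ by the substitutions
$$[B_3,B_1]\mapsto[B_3,B_1]+\zeta_1h_1,\qquad
[B_2,B_4]\mapsto[B_2,B_4]-\zeta_2h_2.$$
Since $h_1$ commutes with $B_2$, and $h_2$ commutes with $B_3$, the
deformed section and cosection satisfy
$$\sigma_\zeta(\nu_\zeta)=-\zeta_1\zeta_2\tr(h_1h_2).$$

Consider a line through the origin of the $(\zeta_1,\zeta_2)$-plane on
which the right side vanishes. The common zero loci $\cZ^\rho_\zeta$ form
a family over the line. All the matrices in $U^\rho$ are nilpotent, so
the family is proper by Lemma \ref{proper}, with weight 2 on the line.
The integrand of $I_\rho$ is defined on all of $\cM^\rho$. By the
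deformation invariance of localized virtual classes
\cite[Theorem 5.2]{KL}, we can compute $I_\rho$ on any fiber.

\begin{lem}\label{sl2}
If $I_\rho\neq0$, then $\tr(h_1h_2)=0$, and $V$ is a sum of rectangles
$V_i$.
\end{lem}

\begin{proof}
First use the line $\zeta_2=0$. The fiber over $(1,0)$ must be nonempty,
so $h_1=[B_1,B_3]$ for some $B\in U^\rho$. Since $h_2$ commutes with
$B_1$, we obtain $\tr(h_1h_2)=0$.

We may now use the line $\zeta_1=\zeta_2$. At a point of the fiber over
$(1,1)$, the triples $(B_1,h_1,B_3)$ and $(B_2,h_2,B_4)$ define a
representation of $\fsl_2\oplus\fsl_2$ on $V$. The irreducible characters
of $\fsl_2\oplus\fsl_2$ are the $V_i$.
\end{proof}

\subsection{Weights}
It is convenient to replace the summand $t_2^{-1}S^2V$ of \eqref{tang}
by its dual. Let
\begin{equation}\label{nprime}
\NN'(V)=(c+2t_2)\,S^2V-(2+ct_2)\,\Lambda^2V.
\end{equation}
The constant term is unchanged, and
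\begin{equation}\label{add}
\NN'(V+V')=\NN'(V)+\NN'(V')+(c-2)(1-t_2)\,VV'.
\end{equation}

\begin{lem}\label{single}
The character $\NN'(V_i)$ has no constant term, and
$$e(\NN'(V_i))=-(x_i-y_i)\,\Pi_i.$$
\end{lem}

\begin{proof}
Let $i=(r,s)$. Expressing $S^2$ and $\Lambda^2$ through the second Adams
operation, we find
$$2\NN'(V_i)=(c-2)[r]_{t_1}^2\cdot(1-t_2)[s]_{t_2}^2
+(c+2)[r]_{t_1^2}\cdot(1+t_2)[s]_{t_2^2}.$$
The four factors are, in order,
\begin{gather*}
t_1^r-2+t_1^{-r},\qquad\sum_{l=1-s}^0t_2^l-\sum_{l=1}^st_2^l,\\
t_1^r+2\sum_{|j|<r}t_1^j+t_1^{-r},\qquad\sum_{l=1-s}^st_2^l.
\end{gather*}
Hence
$$\NN'(V_i)=\sum_{l=1-s}^0\ \sum_{0<|j|\leq r}t_1^jt_2^l
+\sum_{l=1}^s\Big(1+\sum_{|j|<r}t_1^j\Big)t_2^l.$$
After cancelling the factors shared with $\Pi_i$, we are left with
$$\frac{e(\NN'(V_i))}{\Pi_i}=
\frac{\prod_{l=1-s}^0(-r\e_1+l\e_2)}{\prod_{l=1-s}^{-1}l\e_2}\cdot
\frac{\prod_{l=1}^sl\e_2}{\prod_{l=1}^{s-1}(r\e_1+l\e_2)}=-rs\hbar.$$
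Finally, $x_i-y_i=rs\hbar$.
\end{proof}

\begin{lem}\label{pair}
The constant term of $X=(c-2)(1-t_2)V_iV_j$ is $-2$ if $i=j$ and $0$
otherwise. For $i\neq j$,
\begin{equation}\label{cauchy}
\frac1{e(X)}=\frac{(x_i-x_j)(y_i-y_j)}{(x_i-y_j)(y_i-x_j)}.
\end{equation}
\end{lem}

\begin{proof}
Let $i=(r,s)$ and $j=(r',s')$. The character $X$ is the product of
\begin{equation}\label{four}
t_1^{(r+r')/2}+t_1^{-(r+r')/2}-t_1^{(r-r')/2}-t_1^{-(r-r')/2}
\end{equation}
and $(1-t_2)[s]_{t_2}[s']_{t_2}$. The constant terms of the two factors
are $-2\delta_{rr'}$ and $\delta_{ss'}$, which proves the first claim.

Let $D=(t_1^{1/2}-t_1^{-1/2})(t_2^{1/2}-t_2^{-1/2})$. Then
\begin{equation}\label{corners}
DV_i=e^{\sqrt{x_i}}+e^{-\sqrt{x_i}}-e^{\sqrt{y_i}}-e^{-\sqrt{y_i}}
\end{equation}
and $X+\overline X=-(DV_i)(DV_j)$. Since $X$ has rank $0$, we have
$e(\overline X)=e(X)$. So the two sides of \eqref{cauchy} have the same
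square.

To fix the sign, we show that both sides are positive for
$0<\e_1\ll\e_2$. The right side tends to $1$ if $s\neq s'$, and to
$(r-r')^2/(r+r')^2$ if $s=s'$. On the left, the product of \eqref{four}
with a nonzero power of $t_2$ has four weights of the same sign. The
power $t_2^0$ occurs only if $s=s'$, and then contributes
$(r-r')^2/(r+r')^2$.
\end{proof}

Let $V=\sum_in_iV_i$. By \eqref{add} and Lemmas \ref{single} and
\ref{pair},
\begin{equation}\label{vd}
\delta=-\sum_in_i(n_i-1).
\end{equation}
Hence, only the sums $V_A$ of {\em distinct} rectangles contribute to
\eqref{loc}.

\subsection{Multiplicities}
Let $V=V_A$. Let $U_4\subset U^\rho$ be the space of choices of the
fourth matrix, and let $d=\dim U_4$.

\begin{prop}\label{mult}
The cycle $e(T_{\Fl^\rho})\cap[\cZ^\rho]^{vir}$ has degree
$$(-1)^d\,2^{-|A|}\,\chi(\Fl).$$
\end{prop}

\begin{proof}
Since $\tr(h_1h_2)=0$, we may compute at $\zeta=(1,1)$. A common zero
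$B\in U^\rho$ of $\nu_\zeta$ and $\sigma_\zeta$ makes $V$ into the
multiplicity free representation $\bigoplus_{i\in A}V_i$ of
$\fsl_2\oplus\fsl_2$.

The two Casimir operators are self-adjoint, so the summands are
orthogonal. Each summand has a nondegenerate symmetric form for which
the $B_j$ are self-adjoint. For a single $\fsl_2$ with lowest weight
vector $v$, the form is
$$(B_1^jv,B_1^lv)=\delta_{j+l,r-1}.$$
By Schur's Lemma, the form is unique up to scale. Therefore, the common
zeros make up exactly one $G^\rho$-orbit, with stabilizer
$$\Gamma=\{\pm1\}^A.$$
No nonzero $B$-invariant subspace is isotropic, so $B$ has no limit under
any nontrivial 1-parameter subgroup of $G$. By the Hilbert-Mumford
criterion, $B$ is stable with every flag. Hence $\cZ^\rho_\zeta$ is
supported on $[\Fl^\rho/\Gamma]$.

Next, consider the zero locus $\cY\subset\cM^\rho$ of $\nu_\zeta$ alone.
Its equations involve only $B_1,B_2,B_3$. Let
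$(\dot B_1,\dot B_2,\dot B_3)$ be a tangent vector to the scheme of
solutions at the triple underlying $B$. By Whitehead's Lemma for the
first $\fsl_2$, there is an endomorphism $g$ with
$$\dot B_1=[g,B_1],\qquad\dot B_3=[g,B_3].$$
We may take $g$ of weight $0$ for $h_1$ and $h_2$. Then
$\dot B_2-[g,B_2]$ has $h_2$-weight $2$ and lies in the commutant of the
first $\fsl_2$. The commutant is a finite dimensional representation of
the second $\fsl_2$, so
$$\dot B_2-[g,B_2]=[g',B_2]$$
for an element $g'$ of weight $0$ in the commutant. Since the $B_j$ and
$\dot B_j$ are self-adjoint, we may replace $g+g'$ by its skew part,
which lies in the Lie algebra of $G^\rho$. Every tangent vector is thus
tangent to the orbit, and the orbit is an open subscheme of the scheme of
solutions.

An endomorphism of weight $0$ which commutes with $B_2$ also commutes
with $B_4$. So the stabilizer of the triple is again $\Gamma$. Near
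$\cZ^\rho_\zeta$, we conclude
$$\cY=[(U_4\times\Fl^\rho)/\Gamma].$$
In particular, $\cY$ is nonsingular there. Since $\delta=0$, the
obstruction bundle has rank $d$. The equations $\sigma_\zeta=0$ are
affine linear on $U_4$ and have a unique solution, so the cosection
vanishes transversely. As in \cite[Example 2.4]{KL}, the localized
virtual class is $(-1)^d[\Fl^\rho/\Gamma]$. The Proposition follows from
$\chi(\Fl^\rho)=\chi(\Fl)$.
\end{proof}

\subsection{Proof of Theorem \ref{sol}}
By Lemma \ref{sl2} and \eqref{vd}, the sum \eqref{loc} runs over the
characters $V_A$ of rank $k$. The summand $t_2^{-1}S^2V$ of $\NN$ has
$\frac{k(k+1)}2-d$ nonzero weights, so
$$e(\NN)=(-1)^{k(k+1)/2-d}\,e(\NN'(V_A)).$$
The sign cancels those of \eqref{defint} and Proposition \ref{mult}. We
obtain
\begin{equation}\label{fixedsum}
\int_k\alpha=\sum_{\operatorname{rk}V_A=k}
\frac{\alpha(V_A)}{2^{|A|}\,e(\NN'(V_A))}.
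\end{equation}
By \eqref{add} and Lemmas \ref{single} and \ref{pair}, the coefficient of
$\alpha(V_A)$ in $\ZZ(\alpha)$ is
\begin{equation}\label{wprod}
\prod_{i\in A}\frac{R_i}{x_i-y_i}\ \prod_{\{i,j\}\subset A}
\frac{(x_i-x_j)(y_i-y_j)}{(x_i-y_j)(y_i-x_j)}.
\end{equation}
Cauchy's determinant formula identifies \eqref{wprod} with $\bw_A$. \qed

\section{The 1-point series}\label{onept}

\subsection{Overview}
Let $\lambda=a^2$, and consider the multiplicative descendent
$$Y(\lambda)=\prod_{i=1}^k
\frac{(a-\phi_i)^2-\frac14(\e_1-\e_2)^2}{(a-\phi_i)^2-\frac14(\e_1+\e_2)^2}.$$
By \eqref{corners}, the value of $Y$ on $V_A$ is
$$Y_A(\lambda)=\prod_{i\in A}\frac{\lambda-y_i}{\lambda-x_i}.$$
Define descendents $p_n$ by
\begin{equation}\label{pn}
\log Y=\sum_{n\geq1}\frac{p_n}{n\lambda^n},\qquad
p_n(V_A)=\sum_{i\in A}(x_i^n-y_i^n).
\end{equation}
We will determine $\langle\log Y\rangle$ from the series
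$$H(\lambda)=\langle Y(\lambda)\rangle,\qquad
H^*(\lambda)=\langle Y(\lambda)^{-1}\rangle.$$

By Theorem \ref{sol}, the series $\ZZ(\exp\sum_nc_np_n)$ is a soliton tau
function of the KP hierarchy in the times $c_n$. The identities below are
forms of the bilinear identity and the differential Fay identity, see
\cite{TT}. We derive them directly.

\subsection{Residues}
Let $f$ be a power series in $q$ whose coefficients are rational
functions of $\lambda$ over a field containing $\Q(m_l,\e_1,\e_2)$. We
call $f$ {\em admissible} if its only finite poles are simple poles at
the points $x_i$, and
\begin{equation}\label{adm}
\Res_{\lambda=x_i}f=R_i\,f(y_i)\quad\text{for all }i.
\end{equation}
Each $R_i$ is divisible by $q$. By induction on the power of $q$, an
admissible series which is regular at $\lambda=\infty$ is determined by
its value there. Let
$$\partial=\hbar\,q\frac{d}{dq},\qquad\nabla=\lambda-\partial.$$
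Since $\partial R_i=(x_i-y_i)R_i$, the operator $\nabla$ preserves the
conditions \eqref{adm}.

\begin{prop}\label{kp}
The series $H$ is admissible with $H(\infty)=1$. Moreover,
\begin{enumerate}
\item[(i)] for all $n\geq0$, the expansion of $(\nabla^nH)\,H^*$ at
$\lambda=\infty$ has no $\lambda^{-1}$ term,
\item[(ii)] $HH^*=1-\partial\,\frac{d}{d\lambda}\langle\log Y\rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
For $i\notin A$, formula \eqref{wprod} gives
\begin{equation}\label{step}
\bw_{A\cup i}=\frac{R_i}{x_i-y_i}\,\frac{Y_A(y_i)}{Y_A(x_i)}\,\bw_A.
\end{equation}
So the residue of $\bw_{A\cup i}Y_{A\cup i}$ at $x_i$ is
$R_i\bw_AY_A(y_i)$. For $i\in A$, we have $Y_A(y_i)=0$. Summing over $A$
shows that $H$ is admissible. In the same way, the poles of $H^*$ are
simple, lie at the points $y_i$, and satisfy
$$\Res_{\lambda=y_i}H^*=-R_i\,H^*(x_i).$$
For any admissible $f$, the residues of $fH^*$ at $x_i$ and $y_i$
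therefore cancel. Taking $f=\nabla^nH$ proves (i).

For (ii), introduce a second variable $\mu$, and let
$$K=\big\langle Y(\lambda)\,Y(\mu)^{-1}\big\rangle.$$
By \eqref{step}, the series $K/(\lambda-\mu)$ satisfies \eqref{adm}.
Hence, so does
$$(\nabla-\mu)\frac{K}{\lambda-\mu}=K-\frac{\partial K}{\lambda-\mu}.$$
Since $K=1$ at $\lambda=\mu$, the right side has no pole there and is
admissible. Its value at $\lambda=\infty$ is $H^*(\mu)$, so it equals
$H(\lambda)H^*(\mu)$. Setting $\lambda=\mu$ proves (ii).
\end{proof}

\subsection{The limit $\hbar\to0$}
Let $\mathsf R=\Q[m_1,m_2,m_3,m_4,\e_1,\e_2][[q]]$, and let
$$\Phi=\hbar\log H.$$

\begin{lem}\label{limit}
If $\Phi\in\mathsf R[[\lambda^{-1}]]$, then
$\hbar\langle\log Y\rangle\in\mathsf R[[\lambda^{-1}]]$ and
$$\hbar\langle\log Y\rangle\equiv\Phi\mod\hbar.$$
\end{lem}

\begin{proof}
Let $v=\lambda-q\frac{d\Phi}{dq}$ and $v_n=(\nabla^nH)/H$. Then $v_0=1$
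and
$$v_{n+1}=v\,v_n-\hbar\,q\frac{dv_n}{dq}.$$
So $v_n$ is a Laurent series in $\lambda^{-1}$ over $\mathsf R$ with
leading term $\lambda^n$, and $v_n\equiv v^n$ modulo $\hbar$.

By Proposition \ref{kp}(i), the product $v_n\cdot HH^*$ has no
$\lambda^{-1}$ term for any $n\geq0$. Together with the constant term 1,
these conditions form a unitriangular linear system over $\mathsf R$ for
the coefficients of $HH^*$. Hence $HH^*\in\mathsf R[[\lambda^{-1}]]$.
Since $v^n\frac{dv}{d\lambda}$ is a derivative, $\frac{dv}{d\lambda}$
solves the same system modulo $\hbar$. Therefore
$$HH^*\equiv1-q\frac{d}{dq}\frac{d\Phi}{d\lambda}\mod\hbar.$$
Both $\Phi$ and $\langle\log Y\rangle$ vanish at $q=0$ and at
$\lambda=\infty$. The Lemma now follows from Proposition \ref{kp}(ii).
\end{proof}

\section{Framed sheaves of rank 2}\label{framed}

\subsection{Nekrasov's partition function}
The torus fixed points of the moduli space of rank 2 framed sheaves on
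the plane are indexed by pairs of partitions $(\mu^+,\mu^-)$. Let
$$W=\sum_{\pm}\ \sum_{(j,l)\in\mu^\pm}e^{\pm a}\,t_1^{j-1/2}\,t_2^{l-1/2},$$
where the boxes have coordinates $j,l\geq1$. The tangent character is
$$\mathsf T=(t_1t_2)^{1/2}
\Big((e^a+e^{-a})(W+\overline W)-D\,W\overline W\Big),$$
with $D$ as in \eqref{corners}. The partition function with four flavors
is
$$N(a,Q)=\sum_{\mu^+,\mu^-}Q^{|\mu^+|+|\mu^-|}\
\frac{\prod_{\phi\in W}P(\phi)}{e(\mathsf T)}.$$
The series $N$ is even in $a$ and homogeneous of degree $0$ in
$(a,m_l,\e_1,\e_2)$. With $\e_+=\frac12(\e_1+\e_2)$, it begins
$$N=1-\frac{Q}{\hbar}\left(\frac{P(\e_++a)}{4a(a+\e_+)}
+\frac{P(\e_+-a)}{4a(a-\e_+)}\right)+\cdots.$$
We require two known theorems about $N$.

\vspace{8pt}
\noindent{\bf Fact I.} {\em The coefficients of $\hbar\log N$ are regular
at $\e_1=\e_2=0$ for generic $a$. The value $F(a,Q)$ there satisfies}
\begin{equation}\label{nek}
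e^{2\pi i\tau(a)}=Q^2\,\frac{P(a)P(-a)}{(2a)^8}\,
\exp\left(-\frac{d^2F}{da^2}\right).
\end{equation}

\vspace{4pt}
Fact I is Nekrasov's conjecture for the theory with fundamental matter.
See \cite[Section 7]{NO}, \cite{NY} for the regularity with arbitrary
descendents, and \cite{NP} for conformal theories.

\vspace{8pt}
\noindent{\bf Fact II.} {\em As functions of $\lambda=a^2$, the
coefficients of $N$ have no finite poles except simple poles at the
points $x_i$. For $i=(r,s)$,}
$$\Res_{\lambda=x_i}N=-\frac{Q^{rs}}{2\,\Pi_i}
\prod_{\phi\in V_i}P(\phi)\cdot N\big|_{\lambda=y_i}.$$

\vspace{4pt}
The formula was proposed by Poghossian \cite{Pog}. Direct proofs are
given in \cite{HJS} for at most two flavors and in \cite{SB} in general.
It also follows from the AGT relation \cite{AFLT} and Zamolodchikov's
residue formula \cite{Yan,Zam}.

\subsection{Comparison}
The residues in Fact II differ from \eqref{adm} only in having $Q$ in
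place of $16q$. We relate $Q$ to $q$ as in Section \ref{swc}.

\begin{prop}\label{comp}
We have $\Phi\in\mathsf R[[\lambda^{-1}]]$. The value $\Phi_0$ of $\Phi$
at $\e_1=\e_2=0$ satisfies
$$e^{2\pi i\tau(a)}=q^2\prod_{l=1}^4\left(1-\frac{m_l^2}{a^2}\right)
\cdot\exp\left(-\frac{d^2\Phi_0}{da^2}\right).$$
\end{prop}

\begin{proof}
The denominators of the coefficients of $\hbar\log N$ are products of
linear forms in $a,\e_1,\e_2$. By Fact I, only forms which involve $a$
occur. So the expansion at $a=\infty$ has coefficients in $\mathsf R$. By
homogeneity,
$$\hbar\log N=\lambda f+C+\Psi,\qquad
f\in\Q[[q]],\quad C\in\mathsf R,\quad
\Psi\in\lambda^{-1}\mathsf R[[\lambda^{-1}]].$$
When the masses vanish, $F=\lambda f$ and $\tau(a)=\tau_0$. Equation
\eqref{nek} then gives
$$e^{-f}=\frac{16q}{Q}.$$

The coefficients in $q$ of the series
$$e^{\Psi/\hbar}=e^{-C/\hbar}\left(\frac{16q}{Q}\right)^{\lambda/\hbar}N$$
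are rational functions of $\lambda$. Since $x_i-y_i=rs\hbar$, Fact II
shows that the series is admissible. Its value at $\lambda=\infty$ is
$1$. By Proposition \ref{kp}, it equals $H$. Hence $\Phi=\Psi$, and the
last claim is \eqref{nek}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{limit} and Proposition \ref{comp}, we have
$\hbar\langle p_n\rangle\in\mathsf R$. The values $\pi_n$ of
$\hbar\langle p_n\rangle$ at $\e_1=\e_2=0$ satisfy
$$\Phi_0=\sum_{n\geq1}\frac{\pi_n}{n\,a^{2n}}.$$
On the plane \eqref{plane}, we have $\prod_j(1-t_j)=D^2$. By
\eqref{corners} and \eqref{pn}, the last term of \eqref{chiral},
evaluated on any $V_A$, is
$$4\sinh\left(\frac{z\e_1}2\right)\sinh\left(\frac{z\e_2}2\right)\cdot
\sum_{n\geq1}\frac{2p_n\,z^{2n}}{(2n)!}.$$
The prefactor is $\hbar z^2$ times a power series in $z\e_1$ and $z\e_2$
with constant term $1$. Hence $\langle\cO_n\rangle\in\mathsf R$ for all
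$n$. With $\pi_0=0$, we find
$$\langle\cO_{2n+2}\rangle\big|_{\e_1=\e_2=0}
=2\sum_lm_l^{2n+2}+2(2n+2)(2n+1)\,\pi_n$$
for $n\geq0$. Therefore
$$-\sum_{n\geq1}\frac{\langle\cO_{2n}\rangle|_{\e_1=\e_2=0}}{2n\,a^{2n}}
=\sum_{l=1}^4\log\left(1-\frac{m_l^2}{a^2}\right)-\frac{d^2\Phi_0}{da^2}.$$
By Proposition \ref{comp}, the right side is $2\pi i(\tau(a)-\tau_0)$.
\qed

\section{The partition function}\label{interp}

\subsection{Polynomiality}
Let $\mathsf F=\hbar^2\log\ZZ(1)$. Since $p_1=\hbar k$, we have
$$q\frac{d\mathsf F}{dq}=\hbar\langle p_1\rangle\in\mathsf R.$$
Each $\bw_A$ is homogeneous of degree $0$. So the coefficients of
$\mathsf F$ are quartic forms in $m_1,\ldots,m_4,\e_1,\e_2$.

By Theorem \ref{sol}, the series $\mathsf F$ is symmetric in the masses
and in $\e_1,\e_2$. By \eqref{nprime} and \eqref{fixedsum}, it is even in
$\e_1$. Since $V$ is self-dual, changing the sign of one mass has the
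same effect as changing the sign of $q$. With $S=\e_1^2+\e_2^2$, we can
therefore write
\begin{multline}\label{ansatz}
\mathsf F=f_1\,m_1m_2m_3m_4+f_2\sum_lm_l^4+f_3\Big(\sum_lm_l^2\Big)^2\\
+f_4\,S\sum_lm_l^2+f_5\,S^2+f_6\,\hbar^2
\end{multline}
for series $f_1,\ldots,f_6\in\Q[[q]]$.

\subsection{Proof of Theorem \ref{het}}
We expand $\mathsf F$ to first order at the masses
$$m^\circ=\left(0,\ \frac{\e_1}2,\ \frac{\e_2}2,\ \frac{\e_1+\e_2}2\right).$$
For $i=(r,s)$, the $4rs$ linear factors of $\prod_{\phi\in V_i}P(\phi)$
specialize at $m^\circ$ to
$$\tfrac12(j\e_1+l\e_2),\qquad1-r\leq j\leq r,\quad1-s\leq l\leq s.$$
Exactly one of them vanishes. The vanishing factor involves $m_1$ exactly
when $r$ and $s$ are odd, and involves $m_2$ exactly when $r$ is even and
$s$ is odd.

Hence $\bw_A$ vanishes to order $|A|$ at $m^\circ$. In particular,
$\mathsf F(m^\circ)=0$, and only single rectangles contribute to the
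first derivatives. The derivative of $\hbar^2\bw_{\{i\}}$ with respect to
the mass in its vanishing factor is
$$-\hbar^2\,\frac{(16q)^{rs}}{2\,\Pi_i\,rs\hbar}\cdot
\frac{\Pi_i\,(r\e_1+s\e_2)}{2^{4rs-1}}
=-\hbar\,q^{rs}\left(\frac{\e_1}s+\frac{\e_2}r\right).$$
Differentiating \eqref{ansatz} with respect to $m_1$ and $m_2$ at
$m^\circ$, we obtain
\begin{align*}
\tfrac18\,f_1\,\hbar(\e_1+\e_2)&=-\hbar(\e_1+\e_2)L_{\mathsf{oo}},\\
\tfrac12\,\e_1\big(f_2\,\e_1^2+2f_3(S+\hbar)+2f_4S\big)
&=-\hbar(\e_1L_{\mathsf{eo}}+\e_2L_{\mathsf{oe}}).
\end{align*}
Comparing coefficients in $\e_1$ and $\e_2$ gives
$$f_1=-8L_{\mathsf{oo}},\quad f_2=2L_{\mathsf{oe}},\quad
f_3=-L_{\mathsf{eo}},\quad f_4=L_{\mathsf{eo}}-L_{\mathsf{oe}}.$$
At $m^\circ$, we have $\sum_lm_l^2=\frac12(S+\hbar)$ and
$\sum_lm_l^4=\frac18(S+\hbar)^2$. The equation $\mathsf F(m^\circ)=0$
becomes
$$\tfrac14f_4\,(S^2-\hbar^2)+f_5\,S^2+f_6\,\hbar^2=0.$$
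Thus $f_6=-f_5=\frac14f_4$, which completes the determination of
\eqref{ansatz}. \qed

\begin{thebibliography}{99}

\bibitem{AFLT} V. Alba, V. Fateev, A. Litvinov, and G. Tarnopolsky,
{\em On combinatorial expansion of the conformal blocks arising from AGT
conjecture}, Lett. Math. Phys. {\bf 98} (2011), 33--64.

\bibitem{BFF} M. Bill\'o, L. Ferro, M. Frau, L. Gallot, A. Lerda, and
I. Pesando, {\em Exotic instanton counting and heterotic/type I$'$
duality}, JHEP {\bf 07} (2009), 092.

\bibitem{BFGL} M. Bill\'o, M. Frau, L. Giacone, and A. Lerda,
{\em Holographic non-perturbative corrections to gauge couplings},
JHEP {\bf 08} (2011), 007.

\bibitem{BGLP} M. Bill\'o, L. Gallot, A. Lerda, and I. Pesando,
{\em F-theoretic vs microscopic description of a conformal $N=2$ SYM
theory}, JHEP {\bf 11} (2010), 041.

\bibitem{CKL} H.-L. Chang, Y.-H. Kiem, and J. Li, {\em Torus localization
and wall crossing for cosection localized virtual cycles}, Adv. Math.
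{\bf 308} (2017), 964--986.

\bibitem{FMP} F. Fucito, J. F. Morales, and R. Poghossian, {\em Exotic
prepotentials from D(-1)D7 dynamics}, JHEP {\bf 10} (2009), 041.

\bibitem{FMR} F. Fucito, J. F. Morales, and D. Ricci Pacifici,
{\em Multi instanton tests of holography}, JHEP {\bf 09} (2011), 120.

\bibitem{HJS} L. Hadasz, Z. Jask\'olski, and P. Suchanek, {\em Proving
the AGT relation for $N_f=0,1,2$ antifundamentals}, JHEP {\bf 06}
(2010), 046.

\bibitem{JK} L. Jeffrey and F. Kirwan, {\em Localization for nonabelian
group actions}, Topology {\bf 34} (1995), 291--327.

\bibitem{KS} V. Kac and A. Smilga, {\em Normalized vacuum states in $N=4$
supersymmetric Yang-Mills quantum mechanics with any gauge group}, Nucl.
Phys. B {\bf 571} (2000), 515--554.

\bibitem{KL} Y.-H. Kiem and J. Li, {\em Localizing virtual cycles by
cosections}, JAMS {\bf 26} (2013), 1025--1050.

\bibitem{KR} M. Kool and J. V. Rennemo, {\em Proof of a magnificent
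conjecture}, preprint 2025.

\bibitem{LS} W. Lerche and S. Stieberger, {\em Prepotential, mirror map
and F-theory on K3}, Adv. Theor. Math. Phys. {\bf 2} (1998), 1105--1140.

\bibitem{Mar} S. Martin, {\em Symplectic quotients by a nonabelian group
and by its maximal torus}, math/0001002.

\bibitem{MNS} G. Moore, N. Nekrasov, and S. Shatashvili, {\em D-particle
bound states and generalized instantons}, Comm. Math. Phys. {\bf 209}
(2000), 77--95.

\bibitem{NY} H. Nakajima and K. Yoshioka, {\em Lectures on instanton
counting}, CRM Proc. Lecture Notes {\bf 38} (2004), 31--101.

\bibitem{NO} N. Nekrasov and A. Okounkov, {\em Seiberg-Witten theory and
random partitions}, Progr. Math. {\bf 244} (2006), 525--596.

\bibitem{NP} N. Nekrasov and V. Pestun, {\em Seiberg-Witten geometry of
four-dimensional $N=2$ quiver gauge theories}, SIGMA {\bf 19} (2023), 047.

\bibitem{OT} J. Oh and R. P. Thomas, {\em Counting sheaves on Calabi-Yau
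4-folds, I}, Duke Math. J. {\bf 172} (2023), 1333--1409.

\bibitem{PP} R. Pandharipande and A. Pixton, {\em Descendents on local
curves: Rationality}, Compos. Math. {\bf 149} (2013), 81--124.

\bibitem{Pog} R. Poghossian, {\em Recursion relations in CFT and $N=2$
SYM theory}, JHEP {\bf 12} (2009), 038.

\bibitem{Pro} C. Procesi, {\em The invariant theory of $n\times n$
matrices}, Adv. Math. {\bf 19} (1976), 306--381.

\bibitem{SW} N. Seiberg and E. Witten, {\em Monopoles, duality and chiral
symmetry breaking in $N=2$ supersymmetric QCD}, Nucl. Phys. B {\bf 431}
(1994), 484--550.

\bibitem{Sen} A. Sen, {\em F-theory and orientifolds}, Nucl. Phys. B
{\bf 475} (1996), 562--578.

\bibitem{SB} E. Sysoeva and A. Bykov, {\em Recurrence relation for
instanton partition function in $SU(N)$ gauge theory}, JHEP {\bf 03}
(2023), 220.

\bibitem{TT} K. Takasaki and T. Takebe, {\em Integrable hierarchies and
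dispersionless limit}, Rev. Math. Phys. {\bf 7} (1995), 743--808.

\bibitem{Yan} S. Yanagida, {\em Norms of logarithmic primaries of
Virasoro algebra}, Lett. Math. Phys. {\bf 98} (2011), 133--156.

\bibitem{Zam} Al. B. Zamolodchikov, {\em Conformal symmetry in
two-dimensional space: recursion representation of conformal block},
Theor. Math. Phys. {\bf 73} (1987), 1088--1093.

\end{thebibliography}
\end{document}
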